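\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Cube}{\operatorname{Cube}}
\newcommand{\esd}{\operatorname{esd}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Conj}{\mathsf{Conj}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcC}{\mathcal{C}}
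\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcV}{\mathcal{V}}

\begin{document}

\title[Simplicial sets as a model for $(\infty,n)$-categories]{Cisinski model structures on simplicial sets for $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that for every finite $n$ the homotopy theory of $(\infty,n)$-categories is presented by a model structure on the category of ordinary, unmarked simplicial sets whose cofibrations are the monomorphisms.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the appeal of quasi-categories lies in how little structure they carry. A quasi-category is a simplicial set with a property, a functor is a simplicial map, and the homotopy theory is encoded by a model structure on the category $\sSet$ of simplicial sets \cite{Joyal}. Like the Kan-Quillen model structure, it is a \emph{Cisinski model structure}: it is cofibrantly generated and has the monomorphisms as its cofibrations.

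All Cisinski model structures on $\sSet$ are localizations of a minimal one \cite{Cisinski:Asterisque}. Feller \cite{Feller:minimal} characterized the fibrant objects of the minimal model structure by a horn-like lifting condition, as part of a study of what these model structures have in common and of those which lie beyond quasi-categories \cite{Feller:generalizing,Feller:quasi}. A basic question underlying this study is which homotopy theories such model structures can present.

After spaces and $(\infty,1)$-categories, the natural candidates are $(\infty,n)$-categories. The standard models for $n\geq 2$ all leave $\sSet$. Some replace the simplex category by a larger category of shapes, as do $\Theta_n$-spaces \cite{Rezk:Theta} and $n$-quasi-categories \cite{Ara}. Others keep the simplices but mark some of them, as do scaled simplicial sets \cite{Lurie:Goodwillie} and complicial sets \cite{Verity,Loubaton:complicial}. The markings are there for a reason. Higher categories have nerves in $\sSet$ \cite{Street,Duskin}, but already for $n=2$ the simplicial maps between these nerves correspond to normal lax functors. In fact, no nerve which extends the usual nerve of categories can give a Cisinski model structure for $(\infty,2)$-categories; see Example \ref{ex:nogo}.

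The goal of this paper is to show that the markings are unnecessary once we give up the usual nerve. To illustrate, let $X$ be a 2-category. A vertex of our nerve is an object of $X$, an edge is a span $x_{00}\leftarrow x_{01}\to x_{11}$, and a 2-simplex is a diagram
\[
\begin{tikzcd}[column sep=small,row sep=small]
 && x_{02}\arrow[dl]\arrow[dr] && \\
 & x_{01}\arrow[dl]\arrow[dr] & \Rightarrow & x_{12}\arrow[dl]\arrow[dr] & \\
x_{00} && x_{11} && x_{22}
\end{tikzcd}
\]
in which the 2-cell is arbitrary. An $m$-simplex is a larger staircase of the same kind. These shapes are familiar from the $\infty$-category of spans \cite{Barwick}, where the squares are required to be pullbacks; we impose no condition on them. For $(\infty,n)$-categories we use staircases of lax $n$-cubes, and we call the result the \emph{staircase nerve}.

\begin{thm*}[Thm.~\ref{thm:main}]
For every finite $n$ there is a Cisinski model structure on $\sSet$ which presents the homotopy theory of $(\infty,n)$-categories. An $(\infty,n)$-category is represented in it by its staircase nerve.
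\end{thm*}

To our knowledge, no such model structure was known for any $n\geq 2$. The theorem says in particular that every $(\infty,n)$-category can be recovered from a simplicial set, in such a way that equivalence classes of functors are homotopy classes of arbitrary simplicial maps.

The staircase nerve is a composite of two functors. The first sends an $(\infty,n)$-category to the $n$-simplicial space of its lax cubes. It is fully faithful by work of Abell\'an \cite{Abellan} for $n=2$ and of Loubaton \cite{Loubaton:effectivity} in general, and we use this result without reproving it. The second merges the $n$ simplicial directions into one. Our main contribution, Theorem \ref{thm:dec}, is that this merging loses no information, provided that arrows in each direction can be turned into arrows in the neighboring directions.

The result is not an instance of simplicial sets being able to model everything. We show that no Cisinski model structure on $\sSet$ presents pointed spaces, spectra, or $\infty$-operads. On the other hand, for each $n\geq 1$ we find infinitely many which present $(\infty,n)$-categories, so even the Joyal model structure is not determined by its homotopy theory. For example, the twisted arrow construction is a left Quillen equivalence from a new Cisinski model structure to the Joyal model structure. Our methods do not reach $n=\infty$; see Remark \ref{rmk:open}.

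\subsection{Outline}

Section \ref{sec:background} collects the results we need from the literature. In Section \ref{sec:criterion} we recall a criterion for a homotopy theory to be presented by a Cisinski model structure on $\sSet$, and we give some obstructions. In Section \ref{sec:staircases} we introduce staircases and prove the merging theorem, which we apply in Section \ref{sec:main} to construct the model structures.

\section{Background}\label{sec:background}

In this section we fix notation and state the results on which we rely. We write $\Cat_n$ for the $\infty$-category of small $(\infty,n)$-categories.

\subsection{Multisimplicial sets and spaces}

We identify each finite nonempty linear order $B$ with an object of the simplex category $\Delta$, and write $\Delta[B]$ for the simplex it represents. The reversed order is $B^{\op}$, and the ordinal sum is $B\star B'$. We let $J[r]$ be the nerve of the contractible groupoid with objects $0,\ldots,r$, and put $J=J[1]$.

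Let $\mcP(\Delta^k)$ be the $\infty$-category of presheaves of spaces on the $k$-fold product $\Delta^k$. We call its objects \emph{$k$-simplicial spaces} and its $k$ variables \emph{directions}. We regard $k$-simplicial sets as levelwise discrete $k$-simplicial spaces. The external product is given by $(A\boxtimes A')_{\mathbf p,\mathbf q}=A_{\mathbf p}\times A'_{\mathbf q}$.

Whenever we map into a $k$-simplicial space $D$, we represent it by an injectively fibrant diagram of simplicial sets. Thus $\Map(-,D)$ is a strict functor on $k$-simplicial sets which takes inclusions to Kan fibrations.

\subsection{Multiple categories}

The functor $\Cat_1\to\mcP(\Delta)$ sending $X$ to $\Map([\bullet],X)$ is fully faithful, and its image consists of the complete Segal spaces. Its left adjoint $\tau$ preserves finite products, and inverts a map of simplicial sets precisely when that map is a Joyal equivalence \cite{Rezk:CSS,JT}.

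\begin{lem}\label{lem:retraction}
Let $r\colon W\to W'$ be a map of simplicial spaces with a section $s$, and let $H\colon\Delta[1]\times W\to W$ be a homotopy between $sr$ and $\id_W$, in either order. If for each point $w$ of $W_0$ the edge $H|_{\Delta[1]\times\{w\}}$ is invertible in $\tau W$, then $\tau(r)$ is an equivalence.
\end{lem}

\begin{proof}
Applying $\tau$ to $H$ gives a natural transformation between $\tau(s)\tau(r)$ and the identity. Every object of $\tau W$ is equivalent to the image of a point of $W_0$, so this transformation is invertible.
\end{proof}

\begin{defn}
A \emph{$k$-uple category} is a $k$-simplicial space which is a complete Segal space in each direction, for all fixed values of the other variables. A map of $k$-simplicial spaces is an \emph{equivalence in direction $j$} if, for all fixed values of the other variables, it is inverted by $\tau$.
\end{defn}

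Applying $\tau$ levelwise in direction $j$ is a reflection onto the objects which are complete Segal spaces in that direction. We therefore have the following lemma.

\begin{lem}\label{lem:direction}
If $D$ is a $k$-uple category, then $\Map(-,D)$ inverts every map which is an equivalence in some direction.
\end{lem}

\subsection{Cisinski model structures}

A model structure \emph{presents} the $\infty$-category obtained by inverting its weak equivalences. In a Cisinski model structure on $\sSet$, the objects $J[\bullet]\times K$ form a cosimplicial resolution of $K$. In particular, if $X$ is fibrant then the set $[K,X]$ of maps in the homotopy category is the set of $J$-homotopy classes. A map into $X$ extends along an inclusion as soon as its homotopy class does.

For a vertex $i$ of $\Delta[m]$, let $W_i$ be the full subcomplex of $J\times\Delta[m]$ on the vertices of $\{0\}\times\Delta[m]$ together with $(1,i)$. The \emph{iso-horn inclusions} are the maps
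\[
(\{0\}\times\Delta[m])\cup\bigl(W_i\cap(J\times\partial\Delta[m])\bigr)\hookrightarrow W_i .
\]

\begin{thm}[{\cite[Main Theorem]{Feller:minimal}}]\label{thm:feller}
The fibrant objects of the minimal model structure on $\sSet$ are the simplicial sets with the extension property for all iso-horn inclusions.
\end{thm}

\subsection{The Gray tensor product}

Let $\Cat_\omega$ be the presentable $\infty$-category of $(\infty,\infty)$-categories, defined as the limit of the $\Cat_n$ along the functors which discard noninvertible top cells. Each full inclusion $\Cat_n\subseteq\Cat_\omega$ has both adjoints, and we denote the right adjoint by $\iota_n$.

The \emph{Gray tensor product} $\otimes$ is a monoidal structure on $\Cat_\omega$ which preserves colimits in each variable and whose unit is the terminal object \cite{Verity,Loubaton:complicial,Campion}. For example, $[p]\otimes[q]$ is a $p$ by $q$ grid of lax squares. We write $X\mapsto X^B$ for the right adjoint of $-\otimes B$.

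\begin{thm}[Loubaton \cite{Loubaton:effectivity}]\label{thm:loubaton}
For $n\geq 1$ and $X$ in $\Cat_n$, evaluation induces an equivalence
\[
\int^{[p]\in\Delta}\iota_{n-1}\bigl(X^{[p]}\bigr)\otimes[p]\longrightarrow X .
\]
\end{thm}

This is the effectivity theorem of \cite{Loubaton:effectivity} for the essentially surjective functor $\iota_{n-1}X\to X$, whose directed \v{C}ech nerve is $[p]\mapsto\iota_{n-1}(X^{[p]})$. We use it only through the following consequence. The case $k=2$ was stated by Gaitsgory and Rozenblyum \cite[Ch.~10]{GR} and proved by Abell\'an \cite{Abellan}; see also \cite{LR}.

\begin{cor}\label{cor:cubes}
For $k\geq 1$, the functor $\Cat_k\to\mcP(\Delta^k)$ sending $X$ to
\[
(p_1,\ldots,p_k)\mapsto\Map([p_1]\otimes\cdots\otimes[p_k],X)
\]
is fully faithful.
\end{cor}

\begin{proof}
We must show that $X$ is the coend of the objects $[p_1]\otimes\cdots\otimes[p_k]$ weighted by these spaces. For $k=1$ this is the theorem. For $k>1$, apply the inductive hypothesis to each $\iota_{k-1}(X^{[p_k]})$ and substitute the result in Theorem \ref{thm:loubaton}. The weights agree because $[p_1]\otimes\cdots\otimes[p_{k-1}]$ lies in $\Cat_{k-1}$.
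\end{proof}

\section{Homotopy theories presented by Cisinski model structures}\label{sec:criterion}

We first reduce the construction of a Cisinski model structure to a problem about simplicial spaces. The following proposition is known in substance: it is a form of Cisinski's simplicial completion \cite[Sec.~2.3]{Cisinski:Asterisque}, as used by Ara \cite{Ara}, and the functors $p$ and $t$ in the proof are those of Joyal and Tierney \cite{JT}.

Given an injectively fibrant simplicial space $W$, its \emph{underlying simplicial set} has the vertices of $W_m$ as its $m$-simplices.

\begin{prop}\label{prop:criterion}
Let $\mcC$ be a presentable $\infty$-category, and let $L\colon\mcP(\Delta)\to\mcC$ have a fully faithful right adjoint $N$. Suppose that $L$ inverts the projection $J\times K\to K$ for every simplicial set $K$.
\begin{enumerate}
\item The maps of simplicial sets inverted by $L$ are the weak equivalences of a Cisinski model structure, which presents $\mcC$ by means of $L$.
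\item For $X$ in $\mcC$, the underlying simplicial set of $NX$ is fibrant and represents $X$.
\item A simplicial set is fibrant if and only if it has extensions along iso-horn inclusions and is $J$-homotopy equivalent to one of the simplicial sets in (2).
\end{enumerate}
\end{prop}

\begin{proof}
Since $L$ is an accessible localization, $\mcC$ is presented by a left Bousfield localization $\mcN$ of the injective model structure on simplicial spaces, whose weak equivalences are the maps inverted by $L$ \cite[Secs.~5.5.4 and A.3.7]{Lurie:HTT}. We view the objects of $\mcN$ as bisimplicial sets, and let $p(K)=K\boxtimes\Delta[0]$ be the levelwise discrete object associated with $K$.

Let $\mathcal W$ be the class of maps which $p$ takes to weak equivalences. It is accessible, closed under retracts, and has the 2-out-of-3 property. The monomorphisms in $\mathcal W$ are closed under pushouts and transfinite compositions, because $p$ preserves colimits and monomorphisms. By hypothesis, $\mathcal W$ contains the $J$-homotopy equivalences, and hence every map with the right lifting property with respect to monomorphisms. Smith's theorem \cite[Thm.~1.7]{Beke} now gives the model structure, and $p$ is a left Quillen functor.

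Define colimit-preserving functors $t$ and $u$ on bisimplicial sets by
\[
t(\Delta[m]\boxtimes\Delta[r])=\Delta[m]\times J[r],\qquad
u(\Delta[m]\boxtimes\Delta[r])=(\Delta[m]\times J[r])\boxtimes\Delta[r].
\]
Both take the boundary of a representable to the union of the images of its faces, so they preserve monomorphisms. The projections give natural maps $\id\leftarrow u\to pt$. These are weak equivalences of $\mcN$ on representables, hence on all objects by induction on skeleta. It follows that $t$ takes weak equivalences into $\mathcal W$. Since also $tp\cong\id$, the functors $p$ and $t$ induce inverse equivalences of homotopy categories. Thus $p$ is a Quillen equivalence, proving (1). Its right adjoint is the underlying simplicial set functor, which gives (2).

A fibrant $K$ is weakly equivalent, and so $J$-homotopy equivalent, to the underlying simplicial set of $NLK$. It has iso-horn extensions by Theorem \ref{thm:feller}. Conversely, a simplicial set with the two properties in (3) is fibrant in the minimal model structure and is weakly equivalent there to a local object. It is therefore fibrant in the localization \cite[Ch.~3]{Hirschhorn}.
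\end{proof}

Many familiar homotopy theories cannot arise in this way. The second part of the next proposition adapts Moore's proof that simplicial groups are Kan complexes.

\begin{prop}\label{prop:obstruction}
Suppose that a Cisinski model structure on $\sSet$ presents $\mcC$.
\begin{enumerate}
\item The objects represented by the simplices $\Delta[m]$ generate $\mcC$ under colimits, and every noninitial object of $\mcC$ receives a map from the terminal object.
\item A fibrant object which is a group object in the homotopy category is a Kan complex.
\item If $\mcC$ is pointed, then every group object in its homotopy category is terminal.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion of (1) follows by induction on skeleta, and the second holds because a nonempty simplicial set has a vertex.

For (2), let $G$ be such an object, and let $\Lambda\subseteq\Delta[m]$ be the horn missing the face $d_c$. List the faces of $\Lambda$ in the order $d_0,\ldots,d_{c-1},d_m,\ldots,d_{c+1}$, and let $U_a$ be the union of the first $a$ of them. Let $H$ be the image of the homomorphism $[\Delta[m],G]\to[\Lambda,G]$. We show by descending induction on $a$ that every class $g\in[\Lambda,G]$ which is trivial on $U_a$ lies in $H$. The case $a=m$ is clear, and the case $a=0$ says that every horn has a filler.

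For the inductive step, represent $g$ by a map which is constant at the unit on $U_a$. Let $\rho$ be the retraction of $\Delta[m]$ onto the next face in the list which moves the missing vertex one step toward $c$. Then $\rho(U_a)\subseteq U_a$, so $g\rho\colon\Delta[m]\to G$ agrees with $g$ on $U_{a+1}$. By induction $g\cdot(g\rho|_\Lambda)^{-1}$ lies in $H$, and hence so does $g$.

For (3), take $G$ fibrant. The mapping space $\Hom(J[\bullet],G)$ from $\Delta[0]$ to $G$ is contractible because $\mcC$ is pointed. By (2), it is also a mapping space for the Kan-Quillen model structure, and so is weakly homotopy equivalent to $G$. Thus $G$ is a contractible Kan complex, and $G\to\Delta[0]$ is a trivial fibration.
\end{proof}

\begin{ex}\label{ex:nogo}
Part (3) excludes pointed spaces, monoidal $\infty$-categories, and every nonzero stable $\infty$-category. Part (1) excludes $\infty$-operads, since the commutative operad does not map to the operad whose only operation is an identity. Part (1) also shows that if $\mcC=\Cat_n$ with $n\geq 2$, then $\Delta[m]$ cannot represent the category $[m]$ for every $m$, because $\Cat_1$ is closed under colimits in $\Cat_n$. So we must abandon the usual nerve even for ordinary categories.
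\end{ex}

\section{Staircases and conjoints}\label{sec:staircases}

In this section we show that certain $k$-uple categories can be recovered from a single simplicial space. Nothing here depends on the Gray tensor product. Fix $k\geq 1$.

\begin{defn}
The \emph{d\'ecalage} $\Dec\colon\mcP(\Delta)\to\mcP(\Delta^k)$ is given by
\[
(\Dec K)(B_1,\ldots,B_k)=K(B_1\star\cdots\star B_k).
\]
We call the $k$-simplicial sets $\Dec\Delta[m]$ \emph{staircases}. The right adjoint $T$ of $\Dec$ is given by $(TD)_m=\Map(\Dec\Delta[m],D)$.
\end{defn}

Explicitly, a multisimplex of $\Dec\Delta[B]$ is a tuple $x=(x_1,\ldots,x_k)$ of monotone maps $x_a\colon[r_a]\to B$ with $\max x_a\leq\min x_{a+1}$ for $a<k$.

\begin{ex}\label{ex:zigzag}
The staircase $\Dec\Delta[1]$ is a chain of $k$ edges, one in each direction, which joins the $k+1$ vertices $(0,\ldots,0,1,\ldots,1)$. For $k=2$, the staircase $\Dec\Delta[2]$ is a square with two further edges attached, as pictured in the introduction.
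\end{ex}

\begin{rmk}
For $k=2$, the functor $\Dec$ is Illusie's total d\'ecalage and $T$ is the Artin-Mazur total simplicial object; see \cite{Stevenson}. An augmented version of $T$ is the Waldhausen construction of \cite{BOORS}, which identifies augmented stable double Segal spaces with 2-Segal spaces. There, the conditions imposed make the counit a levelwise equivalence. Our counit is usually far from being one.
\end{rmk}

Let us now state the condition that we impose instead.

\begin{defn}
Let $\Conj$ be the bisimplicial set whose $(p,q)$-simplices are the functions $[p]\times[q]\to\{0,1\}$ which are weakly increasing in the first variable and weakly decreasing in the second. The functions depending only on the first variable form a copy of $\Delta[1]\boxtimes\Delta[0]$, and those depending only on the second form a copy of $\Delta[0]\boxtimes\Delta[1]$. We call these the two \emph{edges} of $\Conj$.

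A $k$-uple category $D$ \emph{has conjoints} if every map
\[
Z_-\boxtimes I\boxtimes Z_+\to D
\]
extends over $Z_-\boxtimes\Conj\boxtimes Z_+$. Here $1\leq i<k$, the object $I$ is either edge of $\Conj$, the object $Z_-$ is any $(i-1)$-simplicial set, and $Z_+$ is any $(k-i-1)$-simplicial set.
\end{defn}

For $k=2$, such an extension assigns to an arrow $x\to y$ in one direction an arrow $y\to x$ in the other direction, together with squares relating the two. This is the usual notion of conjoint in a double category \cite{DPP}; see \cite{Ruit} for the homotopy coherent theory.

Our argument depends on one property of the simplicial set $E=T(\Conj)$, where $T$ is taken with $k=2$. A $q$-simplex of $E$ is a function $e(a,c)\in\{0,1\}$, defined for $0\leq a\leq c\leq q$, which is weakly increasing in $a$ and weakly decreasing in $c$. Let $\eta$ be the edge of $E$ given by $\eta(a,c)=a$.

\begin{lem}\label{lem:eta}
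The edge $\eta$ is invertible in $\tau E$.
\end{lem}

\begin{proof}
Write an edge $e$ as the triple $(e(0,0),e(0,1),e(1,1))$. Then $\eta=(0,0,1)$, and the degenerate edges are $(0,0,0)$ and $(1,1,1)$. Let $\eta'=(1,0,0)$. The matrices
\[
\begin{pmatrix}0&0&0\\&1&0\\&&0\end{pmatrix},\qquad
\begin{pmatrix}1&0&0\\&0&0\\&&1\end{pmatrix},\qquad
\begin{pmatrix}1&1&0\\&1&1\\&&1\end{pmatrix},
\]
with rows indexed by $a$ and columns by $c$, are 2-simplices of $E$. The first shows that $\eta'\eta\simeq\id_0$. The second shows that $\eta\eta'\simeq(1,0,1)$. The third shows that $(1,0,1)\simeq\id_1\circ\id_1$.
\end{proof}

The counit $\Dec TD\to D$, evaluated at $(B_1,\ldots,B_k)$, is restriction from the staircase $\Dec\Delta[B_1\star\cdots\star B_k]$ to the box $\Delta[B_1]\boxtimes\cdots\boxtimes\Delta[B_k]$ inside it. We pass from the staircase to the box by narrowing the range of one coordinate at a time.

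\begin{defn}
A \emph{window} is a pair $(\ell,u)$ of sequences of integers with $1\leq\ell_a\leq a\leq u_a\leq k$ for $1\leq a\leq k$. Let
\[
Y_{\ell,u}(B_1,\ldots,B_k)\subseteq\Dec\Delta[B_1\star\cdots\star B_k]
\]
consist of the tuples $x$ such that each $x_a$ takes its values in $B_{\ell_a}\star\cdots\star B_{u_a}$. This subobject is natural in $(B_1,\ldots,B_k)$, so we have a $k$-simplicial space
\[
D_{\ell,u}=\Map(Y_{\ell,u}(-),D).
\]
\end{defn}

\begin{ex}
If $\ell_a=1$ and $u_a=k$ for all $a$, then $D_{\ell,u}=\Dec TD$. If $\ell_a=u_a=a$ for all $a$, then $D_{\ell,u}=D$.
\end{ex}

The idea of the next proposition is that each narrowing has a section, together with a homotopy from the resulting idempotent to the identity. Conjoints allow us to express each component of that homotopy as an image of $\eta$.

\begin{prop}\label{prop:narrow}
Let $D$ be a $k$-uple category with conjoints. Let $(\ell,u)$ be a window, and let $i<j$ be such that $u_i=u_{i+1}=j$ and $u_a<j$ for all $a<i$. Obtain $u'$ from $u$ by lowering $u_i$ to $j-1$. Then the restriction $D_{\ell,u}\to D_{\ell,u'}$ is an equivalence in direction $j$.
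\end{prop}

\begin{proof}
Fix the orders $B_a$ for $a\neq j$, and let $B_j=[q]$ vary. Write $Y'(q)\subseteq Y(q)$ for the values of $Y_{\ell,u'}\subseteq Y_{\ell,u}$. Let $b$ be the greatest element of $B_{j-1}$. Then $b$ is an allowed value of $x_i$, since $\ell_i\leq i\leq j-1$. For $a<i$, all values of $x_a$ are at most $b$.

\emph{Step 1: a smaller model for $Y(q)$.}
Let $Z(q)\subseteq Y(q)$ consist of the tuples for which $x_i$ takes values in $\{b\}\cup B_j$ and $x_{i+1}$ takes values in $B_j$. Put $U(q)=Y'(q)\cup Z(q)$. We claim that $U(q)\subseteq Y(q)$ is an equivalence in direction $i$.

In that direction, both sides are disjoint unions indexed by the coordinates $x_a$ with $a\neq i$. When these coordinates are fixed, the possible $x_i$ in $Y(q)$, if there are any, are the simplices of $\Delta[P]$ for an interval $P$ of $B_1\star\cdots\star B_k$. If $\min x_{i+1}\leq b$, then they all lie in $Y'(q)$. Otherwise $x_{i+1}$ takes values in $B_j$, because $u_{i+1}=j$. In this case $b\in P$, and the part lying in $U(q)$ is
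\[
\Delta[P_{\leq b}]\cup\Delta[P_{\geq b}]\subseteq\Delta[P].
\]
This inclusion is a Joyal equivalence, which proves the claim.

Set $W_q=\Map(U(q),D)$ and $W'_q=\Map(Y'(q),D)$. By Lemma \ref{lem:direction}, it now suffices to show that $\tau$ inverts the restriction $r\colon W\to W'$.

\emph{Step 2: the homotopy.}
For a monotone map $\varphi\colon[q]\to[1]$, define $h_\varphi\colon U(q)\to U(q)$ as follows. Replace by $b$ each value of $x_i$ which lies in $\varphi^{-1}(0)\subseteq B_j$, and leave everything else unchanged. The new $x_i$ is monotone. It still lies below $x_{i+1}$ because its values have not increased, and above the earlier coordinates because their values are at most $b$. The map $h_\varphi$ preserves $Z(q)$ and is the identity on $Y'(q)$. For $\alpha\colon[q']\to[q]$ we have
\[
h_\varphi\circ U(\alpha)=U(\alpha)\circ h_{\varphi\alpha}.
\]

If $\varphi$ is constant at $1$, then $h_\varphi$ is the identity. If $\varphi$ is constant at $0$, then $h_\varphi$ is a retraction onto $Y'(q)$, and these retractions induce a section $s$ of $r$. Thus $H(\varphi,w)=w\circ h_\varphi$ defines a homotopy $H\colon\Delta[1]\times W\to W$ from $sr$ to the identity.

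Write $\pi\colon U(q)\to U(0)$ for the map induced by $[q]\to[0]$. The component of $H$ at a point $w\colon U(0)\to D$ is the edge
\begin{equation}\label{eq:edge}
w\circ\pi\circ h_{\id_{[1]}}\colon U(1)\to D .
\end{equation}

\emph{Step 3: the edge \eqref{eq:edge} is invertible.}
For $q=0$, write $B_j=\{v\}$. In a tuple belonging to $Z(0)$, the coordinate $x_i$ is a simplex of $\Delta[\{b,v\}]$, and $x_{i+1}$ is constant at $v$. The choice of $x_i$ imposes no condition on the other coordinates. Hence, identifying $b$ with $0$ and $v$ with $1$, we have
\[
Z(0)=Z_-\boxtimes(\Delta[1]\boxtimes\Delta[0])\boxtimes Z_+,
\]
where $Z_-$ records the coordinates before $x_i$ and $Z_+$ records those after $x_{i+1}$. Since $D$ has conjoints, $w$ extends to a map $\widehat w\colon\widehat U\to D$, where
\[
\widehat U=U(0)\sqcup_{Z(0)}(Z_-\boxtimes\Conj\boxtimes Z_+).
\]

Given a $q$-simplex $e$ of $E$, regard it as a function on pairs of elements of $B_j=[q]$, and extend it by setting $e(b,c)=0$ for all $c\in B_j$. Define $g_e\colon U(q)\to\widehat U$ to be $\pi$ on $Y'(q)$, and on $Z(q)$ by
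\[
g_e(x)=\bigl(\pi x_1,\ldots,\pi x_{i-1};\ e\circ(x_i\times x_{i+1});\ \pi x_{i+2},\ldots,\pi x_k\bigr).
\]
The middle entry is defined because $\max x_i\leq\min x_{i+1}$. It is weakly increasing in its first variable and weakly decreasing in its second, so it is a bisimplex of $\Conj$. On $Y'(q)\cap Z(q)$ the coordinate $x_i$ is constant at $b$, so the middle entry is zero and the two definitions agree.

We have $g_e\circ U(\alpha)=g_{\alpha^*e}$ for every $\alpha\colon[q']\to[q]$. Therefore $e\mapsto\widehat w\circ g_e$ is a map of simplicial spaces $E\to W$. Since $\eta(a,c)=a$, the map $g_\eta$ lands in $U(0)$ and equals $\pi\circ h_{\id_{[1]}}$. Thus \eqref{eq:edge} is the image of $\eta$, and it is invertible in $\tau W$ by Lemma \ref{lem:eta}. Lemma \ref{lem:retraction} completes the proof.
\end{proof}

\begin{thm}\label{thm:dec}
Let $D$ be a $k$-uple category with conjoints. Then the counit $\Dec TD\to D$ is a finite composite of maps each of which is an equivalence in some direction. Consequently, $T$ is fully faithful on $k$-uple categories with conjoints.
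\end{thm}

\begin{proof}
Fix any $\ell$, and start with $u_a=k$ for all $a$. For $j=k,k-1,\ldots,2$ in turn, and for $i=1,\ldots,j-1$ in turn, lower $u_i$ from $j$ to $j-1$. Just before the step $(j,i)$ we have
\[
u_a=\begin{cases} j-1 & \text{if } a<i,\\ j&\text{if } i\leq a\leq j,\\ a&\text{if } a>j,\end{cases}
\]
so Proposition \ref{prop:narrow} applies. At the end, $u_a=a$ for all $a$. We first carry out this procedure with $\ell_a=1$ for all $a$.

It remains to raise each $\ell_a$ to $a$, which we do by symmetry. Consider the involution
\[
(B_1,\ldots,B_k)\mapsto(B_k^{\op},\ldots,B_1^{\op})
\]
of $\Delta^k$. Restriction along it preserves $k$-uple categories, and takes equivalences in direction $j$ to equivalences in direction $k+1-j$. For $k=2$ it takes $\Conj$ to a copy of itself with the two edges exchanged, so for any $k$ it preserves the property of having conjoints. Finally, since $(B_1\star\cdots\star B_k)^{\op}=B_k^{\op}\star\cdots\star B_1^{\op}$, it replaces a window $(\ell,u)$ by the window
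\[
(k+1-u_{k+1-a},\ k+1-\ell_{k+1-a})_a .
\]
The window we have reached thus becomes the one with $\ell_a=a$ and $u_a=k$, and a second application of the procedure takes it to the box.

For the last assertion, let $D'$ be any $k$-uple category. By Lemma \ref{lem:direction}, the map
\[
\Map(D,D')\to\Map(\Dec TD,D')\simeq\Map(TD,TD')
\]
is an equivalence.
\end{proof}

\section{The model structures for \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories}\label{sec:main}

In this section we combine Theorem \ref{thm:dec} with Proposition \ref{prop:criterion}, and then verify the resulting hypotheses for higher categories.

\begin{prop}\label{prop:merge}
Let $\mcC$ be a presentable $\infty$-category, and let $G\colon\mcP(\Delta^k)\to\mcC$ have a fully faithful right adjoint $R$ whose values are $k$-uple categories with conjoints. Then $L=G\circ\Dec$ and $N=T\circ R$ satisfy the hypotheses of Proposition \ref{prop:criterion}.
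\end{prop}

\begin{proof}
The functor $N$ is fully faithful by Theorem \ref{thm:dec}. A simplex of $J$ is an arbitrary sequence of vertices, so $\Dec J=J\boxtimes\cdots\boxtimes J$. Since $\Dec$ preserves products, it takes $J\times K\to K$ to the projection
\[
(J\boxtimes\cdots\boxtimes J)\times\Dec K\to\Dec K .
\]
Collapse the $k$ copies of $J$ one at a time. The $j$th collapse is an equivalence in direction $j$, because $J\times K'\to K'$ is a Joyal equivalence for every simplicial set $K'$. By adjunction and Lemma \ref{lem:direction}, each collapse is inverted by $G$.
\end{proof}

To obtain conjoints from a monoidal product, we reverse every second direction.

\begin{defn}
Let $(\mcV,\otimes)$ be either $\Cat_\omega$ with the Gray tensor product or $\Cat_1$ with the cartesian product. For $X$ in $\mcV$, define the $k$-simplicial space
\[
\Cube(X)_{p_1,\ldots,p_k}=\Map\bigl([p_1]\otimes[p_2]^{\op}\otimes[p_3]\otimes[p_4]^{\op}\otimes\cdots,\ X\bigr),
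\]
where the product has $k$ factors and those in even positions are reversed. We write $G\colon\mcP(\Delta^k)\to\mcV$ for the left adjoint of $\Cube$.
\end{defn}

\begin{lem}\label{lem:conjoints}
In both cases, $\Cube(X)$ is a $k$-uple category with conjoints.
\end{lem}

\begin{proof}
For $A$ and $A'$ in $\mcV$, the functor $\Cat_1\to\mcV$ given by $C\mapsto A\otimes C\otimes A'$ preserves colimits, and so has a right adjoint. The same holds with $C^{\op}$ in place of $C$. Hence $\Cube(X)$ is, in each direction, the complete Segal space of an $(\infty,1)$-category.

We use the notation $G$ also for multisimplicial sets occupying only some consecutive directions. Since $\otimes$ preserves colimits in each variable, there are natural equivalences
\[
G(Z_-\boxtimes A\boxtimes Z_+)\simeq G(Z_-)\otimes G(A)\otimes G(Z_+).
\]
It therefore suffices to show that $G(I)\to G(\Conj)$ has a retraction for each edge $I$, when $\Conj$ occupies the directions $i$ and $i+1$.

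Suppose that $i$ is odd. The unit of $\otimes$ is terminal, so there is a natural map
\[
[p]\otimes[q]^{\op}\to[p]\times[q]^{\op},
\]
which is an equivalence if $p$ or $q$ is zero. A $(p,q)$-simplex of $\Conj$ is precisely a functor $[p]\times[q]^{\op}\to[1]$. The composites assemble into a map $G(\Conj)\to[1]$, whose restriction to $G(I)$ is an equivalence for either edge $I$. This gives the retractions. If $i$ is even, the same argument applies with a $(p,q)$-simplex viewed as a functor $[p]^{\op}\times[q]\to[1]^{\op}$.
\end{proof}

\begin{defn}
Let $0\leq n\leq k$ with $k\geq 1$, and use the Gray tensor product. The \emph{staircase nerve} of an $(\infty,n)$-category $X$ is the simplicial space
\[
N_kX=T\Cube(X).
\]
We use the same name for its underlying simplicial set. The left adjoint $L_{k,n}\colon\mcP(\Delta)\to\Cat_n$ of $N_k$ is $G\circ\Dec$ followed by the reflection $\Cat_\omega\to\Cat_n$.
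\end{defn}

For $k=1$ we recover the usual nerve, and for $k=2$ we get the nerve of lax spans described in the introduction. We can now prove the main theorem.

\begin{thm}\label{thm:main}
For $0\leq n\leq k$ with $k\geq 1$, there is a Cisinski model structure $\mcM_{k,n}$ on $\sSet$ with the following properties.
\begin{enumerate}
\item Its weak equivalences are the maps inverted by $L_{k,n}$.
\item It presents $\Cat_n$, and each $(\infty,n)$-category is represented by its staircase nerve.
\item A simplicial set is fibrant if and only if it has extensions along iso-horn inclusions and is $J$-homotopy equivalent to the staircase nerve of an $(\infty,n)$-category.
\end{enumerate}
For fixed $n\geq 1$, the model structures $\mcM_{k,n}$ with $k\geq n$ are pairwise distinct.
\end{thm}

\begin{proof}
On $\Cat_k$, the functor $\Cube$ differs from the functor of Corollary \ref{cor:cubes} by an automorphism of $\Delta^k$. It is therefore fully faithful, and so is its restriction to the reflective subcategory $\Cat_n$. Its values are $k$-uple categories with conjoints by Lemma \ref{lem:conjoints}. Propositions \ref{prop:merge} and \ref{prop:criterion} now give the model structure and properties (1)--(3).

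For $n\geq 1$, Example \ref{ex:zigzag} shows that $L_{k,n}\Delta[1]$ is the poset given by a zigzag of $k$ arrows with alternating orientations. So the set $[\Delta[0],\Delta[1]]$ in the homotopy category of $\mcM_{k,n}$ has $k+1$ elements, which determines $k$.
\end{proof}

Combinatorial model categories which present the same $\infty$-category are connected by Quillen equivalences \cite[Rem.~A.3.7.7]{Lurie:HTT}, so $\mcM_{k,n}$ is Quillen equivalent to the standard models of $(\infty,n)$-categories. The theorem also has a strict consequence. Recall that a strict $n$-category is \emph{gaunt} if its only invertible cells are identities.

\begin{cor}
The staircase nerve is a fully faithful functor from the ordinary category of gaunt $n$-categories to $\sSet$, and its values are fibrant in $\mcM_{k,n}$.
\end{cor}

\begin{proof}
The gaunt $n$-categories form the full subcategory of $0$-truncated objects of $\Cat_n$ \cite{BSP}. The fully faithful right adjoint $N_k$ takes them to levelwise discrete simplicial spaces, and these are already injectively fibrant.
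\end{proof}

The model structure $\mcM_{1,1}$ is that of Joyal. For $(\infty,1)$-categories we can carry out the whole construction with the cartesian product, which makes it elementary and independent of Theorem \ref{thm:loubaton}. Define the \emph{alternating edgewise subdivision} of a simplicial set by
\[
(\esd_kK)_m=K([m]\star[m]^{\op}\star[m]\star\cdots),
\]
with $k$ summands. Thus $\esd_2$ is the twisted arrow construction.

\begin{cor}
For every $k\geq 1$, the maps $f$ such that $\esd_kf$ is a Joyal equivalence are the weak equivalences of a cartesian Cisinski model structure on $\sSet$, and $\esd_k$ is a left Quillen equivalence from it to the Joyal model structure. In particular, every quasi-category is Joyal equivalent to the twisted arrow construction of a simplicial set.
\end{cor}

\begin{proof}
Take $\mcV=\Cat_1$, and let $\delta\colon\Delta\to\Delta^k$ send $[m]$ to $([m],[m]^{\op},[m],\ldots)$. The functors $G$ and $\tau\delta^*$ preserve colimits and agree on representables. Hence they agree, and $G\Dec K\simeq\tau\esd_kK$.

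We check that $\Cube$ is fully faithful. The counit at $X$ is obtained by applying $\tau$ to the map
\[
r\colon\Map([\bullet]^k,X)\to\Map([\bullet],X)
\]
given by restriction to the diagonal. The maps $\max\colon[m]^k\to[m]$ induce a section $s$ of $r$. For $\varphi\colon[m]\to[1]$, let $h_\varphi\colon[m]^k\to[m]^k$ fix a tuple $a$ if $\varphi(\max a)=0$, and send it to $(\max a,\ldots,\max a)$ otherwise. These maps are monotone and natural in $([m],\varphi)$, so they define a homotopy from the identity to $sr$. Its components at vertices are degenerate edges, so $\tau(r)$ is an equivalence by Lemma \ref{lem:retraction}.

Lemma \ref{lem:conjoints} and Propositions \ref{prop:merge} and \ref{prop:criterion} give the model structure, and show that $\esd_k$ induces an equivalence of homotopy categories. Since $\esd_k$ preserves colimits and monomorphisms, it is a left Quillen equivalence. It also preserves products, so the pushout-product axiom is inherited from the Joyal model structure.
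\end{proof}

We end with two questions that our methods leave open.

\begin{rmk}\label{rmk:open}
Our construction needs $k\geq n$, and the model structures for different values of $k$ already disagree on what $\Delta[1]$ represents. We therefore cannot pass to a limit, and we do not know whether a Cisinski model structure on $\sSet$ presents $\Cat_\omega$. Also, the description of the fibrant objects in Theorem \ref{thm:main} refers to $(\infty,n)$-categories. Since $\mcM_{k,n}$ is cofibrantly generated, its fibrant objects are also characterized by extensions along some set of inclusions. Finding a horn-like such set, in the spirit of Theorem \ref{thm:feller}, would give a definition of an $(\infty,n)$-category as a simplicial set with fillers.
\end{rmk}

\end{document}
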